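# The rank of the group of a composite spatial graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor and Tomova bounded the tunnel number of a composite genus two spatial graph below in terms of its prime factors. We prove a sharp bound for spatial graphs of every genus, and we show that it is already forced by the number of generators of the fundamental group. For this stronger conclusion one further type of knot factor must be left uncounted; it does not occur in $S^3$. A second inequality counts the exceptional factors as well.

## 1. Introduction

### Definitions

Let $M$ be a closed connected orientable 3-manifold. Let $T\subset M$ be a nonempty finite graph, possibly disconnected, whose vertices have degree at least 3. Circle components are allowed, so links count as trivalent graphs. The exterior $X$ of $T$ satisfies $\chi(X)=\chi(T)$.

The *tunnel number* $t(T)$ is the least number of arcs that must be attached to $T$ to make its exterior a handlebody. That handlebody has genus $t(T)+1-\chi(T)$ and carries $\pi_1X$. Hence
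$$\tau(T):=\operatorname{rank}\pi_1X-1+\chi(T)\ \le\ t(T),$$
where rank means the least number of generators.

The pair $(M,T)$ is *irreducible* if $X$ is irreducible and no sphere meets $T$ transversely in exactly one point. An irreducible pair is *prime* if every properly embedded annulus or pair of pants in $X$ bounded by meridians is boundary-parallel. We allow trivial pairs to be prime.

A *factorization* is a finite family of disjoint separating spheres, each meeting $T$ transversely in two or three points. Its *factors* are obtained by cutting along the spheres and coning off.

The following pairs are *elementary*:

- links whose exterior is a solid torus (*cores*) or $S^1\times S^1\times I$;
- knots whose exterior is the twisted $I$-bundle over the Klein bottle (*Klein knots*);
- the trivial $\theta$-curve in $S^3$;
- *Hopf graphs*, that is, the two cores of a genus one Heegaard splitting joined by a vertical arc.

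### Previous results

A sum of $n$ nontrivial knots in $S^3$ has $t\ge n$, by Scharlemann and Schultens [SS]. It even has $\tau\ge n$, by Weidmann [W], who extended Norwood's theorem [N].

For graphs, the best general bound I know is the main theorem of Taylor and Tomova.

**Theorem ([TT2]).** *Let $(M,T)$ be irreducible and composite, with $T$ connected and $\chi(T)=-1$. Suppose that every sphere in $M$ separates. In a prime factorization, let $m$ count the genus two factors other than trivial $\theta$-curves and Hopf graphs. Let $k'$ count the knot factors other than cores. Then*
$$t(T)\ge \frac{m-1}{2}+k'. \tag{1}$$

### New results

**Theorem A.** *Take any factorization of an irreducible pair $(M,T)$. Let $k$ and $m$ be the numbers of non-elementary prime factors whose graphs have Euler characteristic $0$ and $-1$, respectively. Then*
$$t(T)\ \ge\ \tau(T)\ \ge\ k+\max\Big\{0,\ \frac{m+\chi(T)}2\Big\}.$$

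For example, the group of a $\theta$-curve in $S^3$ needs at least $(m+3)/2+k$ generators.

Theorem A replaces tunnel number in (1) by rank, and it drops the hypotheses on genus, connectedness and spheres. It contains Weidmann's theorem. It implies (1) whenever there is no Klein knot factor, for instance when $M$ contains no Klein bottle. Theorem C shows that the rank version of (1) is false if Klein knots are counted.

Neither (1) nor Theorem A gives any information about a sum of Hopf graphs. The next result does.

**Theorem B.** *Let $(M,T)$ be irreducible and trivalent. Take a factorization into prime pairs, none of which is the unknot in $S^3$. Let $p$ be the number of twice-punctured spheres. Let $n$ be the number of factors that have nonabelian group and are not trivial $\theta$-curves. Then*
$$3(\operatorname{rank}\pi_1X-1)\ge n+p.$$
*In particular, if $T$ is a $\theta$-curve or handcuff graph whose factors include $h$ Hopf graphs, $q$ Klein knots and $l$ cores, then*
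$$t(T)\ge\tau(T)\ge\frac{m+h+l+2(k+q)}3-1. \tag{2}$$

**Theorem C.**

1. *For all integers $s\ge1$ and $m,k\ge0$ there is a connected trivalent graph in $S^3$ with $\chi(T)=-s$, with a factorization having these values of $m$ and $k$, and with $t=\tau=k+\max\{0,\lceil (m-s)/2\rceil\}$.*
2. *For all $h,q,l\ge0$ there is a genus two graph as in Theorem B with $m=1$ and $\tau=k=h+l+2q$. Thus (2) is attained after rounding up, and no positive multiple of $h$, $q$ or $l$ can be added to the bound for $\tau$ in Theorem A.*
3. *For every $q\ge1$ there is a $\theta$-curve satisfying the hypotheses of (1) with $\tau=2q$ and $t\ge3q$.*

Taylor and Tomova use an additive invariant called net extent [TT1]. It can be used to obtain some tunnel number bounds beyond (1). However, it is defined using splitting surfaces and gives no lower bound on rank.

Our proof uses folding, in the tradition of Stallings [S], Dunwoody [D] and Weidmann [W]. We assign weights to the subgroups of each factor group and prove a Grushko-type inequality for them. The values $-1,0,\frac12,1$ in Lemma 5.1 were suggested by the extents, in [TT1], of spheres with $0,2,3,4$ punctures.

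## 2. A weighted Grushko inequality

Let a finitely generated group $G$ act without inversions on a tree $\mathcal T$, and suppose that $\Gamma=G\backslash\mathcal T$ is a finite tree. An *edge subgroup* at a vertex $v$ is the trivial group or a subgroup of $G_e$ for some edge $e$ at $v$.

For each vertex or edge $x$, let $w_x$ be a real function on the subgroups of $G_x$. Assume $w_x(1)=-1$ and $w_{gx}(gBg^{-1})=w_x(B)$. Call $E\le G_e$ *closed* if every strictly larger subgroup of $G_e$ has strictly larger weight.

We call $w$ a *weight system* if the following hold.

- **(W0)** Each $w_e$ takes finitely many values. The trivial subgroup is closed. Every subgroup of $G_e$ lies in a closed subgroup of the same weight. A closed subgroup of positive weight equals $G_e$.
- **(W1)** If $e$ is incident to $v$, then $w_v=w_e$ on subgroups of $G_e$.
- **(W2)** If $B,B'\le G_v$ both contain an edge subgroup $E$, then
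$$w_v\langle B,B'\rangle\le w_v(B)+w_v(B')-w_v(E).$$
- **(W3)** If $g\in G_v$, and $B\le G_v$ contains both an edge subgroup $E$ and $gEg^{-1}$, then
$$w_v\langle B,g\rangle\le w_v(B)+\max\{0,-w_v(E)\}.$$

**Theorem 2.1.** *For any weight system,*
$$\operatorname{rank}G-1\ \ge\ \sum_{v\in V\Gamma}w_v(G_v)-\sum_{e\in E\Gamma}w_e(G_e).$$

*Proof.* Put $r=\operatorname{rank}G$. If $\Gamma$ is a point, apply (W3) $r$ times with $E=1$. So assume that $\Gamma$ has an edge.

Consider connected $G$-graphs $Y$ with finite quotient $\bar Y$, equipped with an equivariant map $f:Y\to\mathcal T$ that sends vertices to vertices and edges to edges. Give a vertex or edge $y$ the weight $w_{f(y)}(G_y)$. Let $c(Y)$ be the sum of the weights of the vertex orbits minus the sum of the weights of the edge orbits. Call an edge *heavy* if its weight is positive.

Say that $Y$ is *admissible* if:

- $c(Y)\le r-1$;
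- all edge stabilizers are closed;
- the heavy edges, together with all the vertices, form a forest in $\bar Y$.

Admissible graphs exist. Take a Cayley graph on $r$ generators and a vertex $v_0\in\mathcal T$. For each generator $s$, subdivide the edge from $1$ to $s$ and map it to a nonempty edge path from $v_0$ to $sv_0$. Extend equivariantly. All stabilizers are trivial, so $c(Y)=-\chi(\bar Y)=r-1$.

Choose an admissible $Y$ with the fewest edge orbits. Subject to this, maximize the sum of the weights of the edge orbits. This is possible by (W0).

We use three equivariant operations, all of which preserve connectedness.

- *Enlarge* a stabilizer $G_y$ to a group $B\le G_{f(y)}$, by replacing the orbit $G/G_y$ with $G/B$. If $y$ is an edge, $B$ must fix its endpoints.
- *Identify* vertices $z,z'$ with $f(z)=f(z')$. The new stabilizer is $\langle G_z,G_{z'}\rangle$ if they lie in different orbits. It is $\langle G_z,g\rangle$ if $z'=gz$.
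- *Delete* the orbit of an edge, if an edge in another orbit has the same endpoints.

Suppose that two edges in different orbits share a vertex, have the same image, and have the same stabilizer $E$. To *fold* them is to identify their other endpoints and delete one of the two edge orbits. If those endpoints lie in different orbits, folding does not increase $c$, by (W2). If they lie in the same orbit, folding does not increase $c$ provided $w(E)\le0$, by (W3).

**Step 1. Each component of the heavy forest embeds in $\Gamma$.**

Since $\Gamma$ is a tree, it suffices to prove local injectivity. Suppose that heavy edges $\epsilon_1,\epsilon_2$ at a vertex $y$ lie in different orbits and that $f(\epsilon_2)=gf(\epsilon_1)$. Adjacent vertices of $\mathcal T$ lie in different orbits, so $g$ fixes $f(y)$.

By (W0), $G_y$ contains $G_{f(\epsilon_1)}$ and its conjugate by $g$. By (W3), enlarging $G_y$ to $\langle G_y,g\rangle$ does not increase $c$. Now fold $g\epsilon_1$ and $\epsilon_2$. Their other endpoints lie in different orbits, because the heavy edges form a forest. So $c$ does not increase, and the heavy edges still form a forest. This contradicts minimality.

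**Step 2. If an edge $\epsilon$ has endpoint $y$ and image $e$, then $G_\epsilon=G_y\cap G_e$.**

Let $z$ be the other endpoint. Put $E=G_\epsilon$ and $D=G_y\cap G_e$, and suppose $E\ne D$. Since $E$ is closed and is not $G_e$, we have $w(E)<w(D)$ and $w(E)\le0$. Choose a closed $D'\ge D$ with $w(D')=w(D)$. By (W2),
$$w\langle G_y,D'\rangle\le w(G_y),\qquad w\langle G_z,D'\rangle\le w(G_z)+w(D')-w(E).$$
So adding $D'$ to the stabilizers of $y$, $z$ and $\epsilon$ does not increase $c$, and it increases the sum of the edge weights.

By the choice of $Y$, this change must create a heavy cycle. Thus $w(D)>0$, and $\bar y,\bar z$ lie in one component of the original heavy forest. By Step 1 they are joined by a single heavy edge.

Return to the original $Y$. Lift that heavy edge to an edge $\epsilon'$ with $f(\epsilon')=e$. Its endpoints are $gy$ and $g'z$, for some $g\in G_{f(y)}$ and $g'\in G_{f(z)}$. Since $G_{\epsilon'}=G_e$, we have
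$$D,\ g^{-1}Dg\le G_y,\qquad E,\ g'^{-1}Eg'\le G_z.$$
By (W3), adding $g$ to $G_y$ and $g'$ to $G_z$ increases $c$ by at most $-w(E)$.

Now $\epsilon$ and $\epsilon'$ have the same endpoints. Deleting the orbit of $\epsilon$ changes $c$ by $w(E)$ and leaves the heavy forest unchanged. This contradicts minimality.

**Step 3. The map $f$ is locally injective.**

Suppose that distinct edges $\epsilon_1,\epsilon_2$ at $y$ have the same image $e$. By Step 2, both have stabilizer $G_y\cap G_e$. An element taking one to the other would lie in that group, so they lie in different orbits. By Step 1 they are not heavy. Hence folding them does not increase $c$.

If the fold identifies two distinct vertices of $\bar Y$, those vertices have the same image in $\Gamma$. By Step 1 they lie in different heavy components. So no heavy cycle is created, again contradicting minimality.

**Conclusion.** By Step 3, $Y$ embeds as an invariant subtree of $\mathcal T$. For a vertex $v\notin Y$, let $e(v)$ be the first edge on the path from $v$ to $Y$. This is an equivariant bijection from the vertices outside $Y$ to the edges outside $Y$, and $G_v=G_{e(v)}$. By (W1) their weights cancel. The right side of the theorem therefore equals $c(Y)\le r-1$. ∎

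## 3. The splitting of the graph group

Let $(M,T)$ be irreducible. Then $X$ is aspherical and $\pi_1X$ is torsion-free. By Dehn's lemma, meridians are nontrivial in $\pi_1X$. So annuli and pairs of pants bounded by meridians are incompressible.

Each trivalent vertex determines a *vertex pants* in $\partial X$. A *pants subgroup* is a conjugate of the group of a vertex pants. A *meridian subgroup* is a conjugate of the cyclic group generated by a meridian. An element or subgroup is *special* if it lies in a pants subgroup or a meridian subgroup.

A factorization cuts $X$ along annuli and pairs of pants into the exteriors $X_v$ of its factors $(M_v,T_v)$. These factors are irreducible. The dual graph $\Gamma$ is a tree, and $G=\pi_1X$ acts on the associated Bass–Serre tree as in Section 2.

Every edge subgroup of $\pi_1X_v$ is special. So it suffices to construct conjugation-invariant weights on the factor groups that agree on the edge groups, satisfy (W0) there, and satisfy (W2) and (W3) for special $E$.

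## 4. Annuli in a prime pair

In this section $(M,T)$ is trivalent, prime and non-elementary, and $\Pi=\pi_1X$.

For each edge that is not a loop, remove from $\partial X$ the interior of a meridional *edge annulus*. Call the remaining surface $F$. A component $S$ of $F$ is one of the following:

- a vertex pants;
- a once-punctured torus, coming from a vertex with a loop;
- a torus, coming from a circle component.

If $S$ has genus one, let $\mu_S$ be the meridian of its loop or circle. Each edge annulus joins two different components of $F$.

**Lemma 4.1.** *For each component $S$ of $F$, the map $\pi_1S\to\Pi$ is injective and not surjective.*

*Proof.* Vertex pants are incompressible. Compressing a once-punctured torus $S$ would show that the meridian $\partial S$ bounds a disc. A compressible torus would make $X$ a solid torus.

If the map is an isomorphism, then $(X,S)\cong(S\times I,S\times0)$, since $X$ is irreducible [H, Chapter 10]. If $S$ is a torus, the pair is elementary. Otherwise, reattaching the neighbourhood of $T$ gives the trivial $\theta$-curve when $S$ is planar, and a Hopf graph when $S$ has genus one. ∎

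**Lemma 4.2.** *Let $A\subset X$ be a properly embedded annulus with $\partial A=\alpha\cup\beta\subset F$. If $\alpha$ is a meridian, then $A$ is boundary-parallel.*

*Proof.* If $\beta$ is a meridian, this is primality. Otherwise $\beta$ is a nonseparating curve in a genus one component $S$, and it crosses $\mu_S$ essentially. Then $\alpha$ lies outside $S$ or is parallel to $\partial S$. After an isotopy, $\alpha$ misses $S$.

Let $N$ be a regular neighbourhood of $A\cup S$. Its frontier consists of $S$ cut along $\beta$, with two copies of $A$ attached. This is an annulus or pair of pants bounded by meridians, so it is boundary-parallel.

The product region is not $N$, because $N\cap\partial X$ is disconnected. So $X$ deformation retracts to $N$, and hence to $S$. This contradicts Lemma 4.1. ∎

We use the characteristic pair theorem of Jaco–Shalen and Johannson [JS, J] in the following form.

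> Let $X$ be compact, orientable and irreducible, and let $F\subset\partial X$ be a nonempty compact incompressible surface. There is a compact submanifold $\Sigma\subset X$ with $\Sigma\cap\partial X\subset F$ and with the following properties.
>
> - Its frontier consists of incompressible annuli and tori, and no frontier annulus is parallel into $F$.
> - Each component $\sigma$ is an $I$-bundle whose $\partial I$-bundle is $\sigma\cap F$, or a Seifert fibred space in which $\sigma\cap F$ is a union of fibres.
> - Every $\pi_1$-injective map $(S^1\times I,S^1\times\partial I)\to(X,F)$ is homotopic, as a map of pairs, into $F$ or into $\Sigma$.

Call the components of the preimage of $F$ in the universal cover of $X$ *sheets*. The stabilizer of a sheet is free or is $\mathbb Z^2$.

**Proposition 4.3.** *Let $R\subset S$ be a vertex pants or a meridional annulus, and let $\tilde R\subset\tilde S$ be lifts. Suppose that $c\ne1$ preserves $\tilde R$ and also a sheet $\tilde S'\ne\tilde S$. Then a $c$-invariant lift of an edge annulus joins $\tilde S$ to $\tilde S'$.*

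*Proof.* There is a singular annulus with core $c$ that lifts to a strip joining the two sheets. It cannot be homotoped into $F$, so it can be homotoped into a component $\sigma$ of $\Sigma$.

Thus $c$ preserves a lift $\tilde\sigma$, together with surfaces $\tilde\phi\subset\tilde S$ and $\tilde\phi'\subset\tilde S'$ in $\partial\tilde\sigma$. These are lifts of components $\phi,\phi'$ of $\sigma\cap F$.

Suppose that a frontier annulus has a meridian as one boundary curve. By Lemma 4.2 it cuts off a product solid torus $W$; call $W$ a *cap*. The annulus $W\cap\partial X$ does not lie in $F$, and no component of $F$ is an annulus. So $W\cap\partial X$ is one edge annulus with two collars attached. It therefore suffices to find a $c$-invariant lift of a cap that meets both sheets.

*Case 1: $\sigma$ is an $I$-bundle over a surface of negative Euler characteristic.*

Since $\phi$ is an incompressible subsurface of $S$, we have $\chi(\phi)=-1$. This is odd, so the bundle is the product $\phi\times I$.

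If every curve of $\partial\phi$ is a meridian, then every frontier annulus of $\sigma$ has a cap. No cap contains $\sigma$, since $\pi_1\sigma$ is noncyclic and injects into $\Pi$. So $X$ deformation retracts to $\phi$, contrary to Lemma 4.1.

Hence $S$ is a once-punctured torus, and $\phi$ is $S$ cut along a nonseparating curve $\gamma$ not isotopic to $\mu_S$. Give $S$ a hyperbolic metric with geodesic boundary. The geodesic representing $c$ crosses neither $\gamma$ nor $\mu_S$. These two curves fill $S$, so that geodesic is $\partial S$.

Therefore $c$ preserves a lift, in $\tilde\sigma$, of the frontier annulus lying over the meridian $\partial S$. This lift joins $\tilde\phi$ to $\tilde\phi'$, and the adjacent lift of its cap is the one we need.

In the remaining cases $\sigma$ is Seifert fibred, with $\sigma\cap F$ a union of fibres.

*Case 2: $\phi$ is an annulus.*

A power of the core of $\phi$ is homotopic in $S$ into $R$, so that core is a meridian. The torus of $\partial\sigma$ containing $\phi$ consists alternately of frontier annuli and annuli in $F$. Going around this torus and applying Lemma 4.2, we find that all these frontier annuli have meridian boundary and have caps.

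If none of these caps contained $\sigma$, attaching them to $\sigma$ would exhibit a torus component of $\partial X$ containing an edge annulus. There is no such component. So a cap contains $\sigma$, and we take its lift containing $\tilde\sigma$.

*Case 3: $\phi=S$ is a torus.*

Here $c$ is a power of $\mu_S$. We show that this case cannot occur.

Suppose first that $\mu_S$ is a fibre. If $\phi'\ne\phi$, a vertical annulus joining them has its ends on different components of $\partial X$, contrary to Lemma 4.2.

If $\phi'=\phi$, then $\tilde\sigma$ contains two lifts of $S$, so $\pi_1S\ne\pi_1\sigma$. The base orbifold is then neither a disc with at most one cone point nor an annulus without cone points. So it contains an essential arc with both ends on the circle below $S$. The vertical annulus over this arc lifts to a strip joining distinct sheets. It is therefore not parallel into $S$, again contrary to Lemma 4.2.

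Now suppose that $\mu_S$ is not a fibre. Since $\sigma$ is not a solid torus, $c$ has infinite order in the base orbifold group. So $\phi'$ is not a fibred annulus, and must be a torus.

Thus $c$ preserves two boundary lines of the universal cover of the base. This is impossible for a hyperbolic base. So the base is Euclidean, and $\sigma$ is an $I$-bundle over the torus or the Klein bottle. Then $\partial\tilde\sigma=\tilde\phi\cup\tilde\phi'$, so $X=\sigma$ and the pair is elementary. ∎

**Corollary 4.4.**

(a) *If a special element $c\ne1$ preserves sheets $\tilde S$ and $g\tilde S$, then $g\tilde S=\tilde S$. In particular, the centralizer $Z(c)$ preserves every sheet that $c$ preserves, and $Z(c)$ is abelian.*

(b) *A noncyclic special subgroup preserves exactly one sheet.*

*Proof.* A nontrivial element preserves at most one boundary line of a sheet. So by Proposition 4.3, $c$ preserves either one sheet, or two sheets lying over different components of $F$. This gives the first assertion of (a). The rest follows because sheet stabilizers are free or abelian.

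For (b), a noncyclic subgroup of $\pi_1R$ contains an element that is not peripheral in $S$. By Proposition 4.3, that element preserves only one sheet. ∎

## 5. Proof of Theorem A

Fix $\lambda\in\{\frac12,1\}$. Give a subgroup of an edge group the weight
$$-1\ \text{ if it is trivial},\qquad 0\ \text{ if it is infinite cyclic},\qquad \lambda\ \text{ if it is noncyclic}. \tag{3}$$
The closed subgroups are the trivial group, the maximal cyclic subgroups and the whole edge group. So (W0) holds. We extend (3) to the factor groups in two ways.

**Lemma 5.1.** *Let $(M,T)$ be trivalent, prime and non-elementary, with group $\Pi$. There is a conjugation-invariant weight on the subgroups of $\Pi$ that extends (3) with $\lambda=\frac12$, satisfies (W2) and (W3) for special $E$, and has $w(\Pi)=1$.*

*Proof.* Set
$$w(B)=\begin{cases}-1&\text{if }B=1,\\ 0&\text{if }B\ne1\text{ is abelian},\\ \frac12&\text{if }B\text{ is nonabelian and preserves a sheet},\\ 1&\text{otherwise.}\end{cases}$$
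This extends (3). By Lemma 4.1, $\Pi$ preserves no sheet. So $\Pi$ is nonabelian by Corollary 4.4(a), and $w(\Pi)=1$.

For $E=1$, both axioms hold because nontrivial groups have weight in $[0,1]$ and cyclic groups have weight at most $0$. So let $1\ne c\in E$.

*(W2).* We need only consider cases where the right side is less than $1$. If $E$ is cyclic, the weights of $B$ and $B'$ are then $0,0$ or $0,\frac12$, in some order. In the first case both groups lie in the abelian group $Z(c)$. In the second, the abelian group lies in $Z(c)$, so it preserves the sheet preserved by the other.

If $E$ is noncyclic, both weights are $\frac12$. By Corollary 4.4(b), the two groups preserve the same sheet.

*(W3).* We may assume $w(B)<1$. Then $B$ preserves a sheet $\tilde S$; when $B$ is abelian, this follows from $B\le Z(c)$. The element $c$ preserves both $\tilde S$ and $g^{-1}\tilde S$, so $g$ preserves $\tilde S$. This settles the case $w(B)=\frac12$.

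If $B$ is abelian, then $c$ commutes with $gcg^{-1}$. In a free or abelian group this forces $g$ to commute with $c$. So $\langle B,g\rangle\le Z(c)$. ∎

The second construction uses two known facts.

- **(D1)** If $\Pi$ is a torsion-free 3-manifold group, the division closure $\mathcal D(\Pi)$ of $\mathbb C\Pi$ in its algebra of affiliated operators is a division ring [KL, L]. It has an involution extending $g\mapsto g^{-1}$, and it contains $\mathcal D(P)$ for each $P\le\Pi$.
- **(D2)** If $P$ is free, then $\mathcal D(P)$ is the universal field of fractions of $\mathbb CP$ [L]. Consequently, a $2\times2$ matrix over $\mathbb CP$ is invertible over $\mathcal D(P)$ unless it is the product of a column and a row over $\mathbb CP$ [C, Chapter 7].

**Lemma 5.2.** *Let $(M,T)$ be any irreducible pair, with group $\Pi$, and let $\lambda\in\{\frac12,1\}$. There is a conjugation-invariant weight that extends (3), satisfies (W2) and (W3), and has $w(\Pi)\ge-\lambda\chi(T)$.*

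*Proof.* Put $\mathcal D=\mathcal D(\Pi)$ and $V=\mathcal D\otimes_{\mathbb Z\Pi}I_\Pi$, where $I_\Pi$ is the augmentation ideal. Write $\delta g=1\otimes(g-1)$, so that $\delta(gg')=\delta g+g\,\delta g'$. The linear map $\partial:V\to\mathcal D$ given by $\partial\delta g=g-1$ is onto, with kernel $H_1(X;\mathcal D)$.

Let $V_B$ be the span of $\delta(B)$, and let $d(B)=\dim V_B$. Define $w(1)=-1$ and
$$w(B)=\lambda\,(d(B)-1)\qquad\text{for }B\ne1.$$
Infinite cyclic groups have weight $0$. Since $X$ has the homotopy type of a 2-complex,
$$w(\Pi)=\lambda\dim H_1(X;\mathcal D)\ge-\lambda\chi(T).$$

We have the identity
$$\delta(gbg^{-1})=g\,\delta b+(1-gbg^{-1})\,\delta g. \tag{4}$$
So the linear map $\xi\mapsto\xi-(\partial\xi)g^{-1}\delta g$ sends $V_B$ onto $V_{gBg^{-1}}$. By symmetry, $d$ is conjugation-invariant.

Next, $V_{\langle B,B'\rangle}=V_B+V_{B'}$, and $V_E\subset V_B\cap V_{B'}$ when $E\le B\cap B'$. This gives (W2) for $E\ne1$. Together with $\lambda\le1$, it gives both axioms for $E=1$.

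If $B$ contains $c\ne1$ and $gcg^{-1}$, then (4) shows that $\delta g\in V_B$. This proves (W3) for $E\ne1$. (This cocycle argument appears in Peterson–Thom [PT].)

It remains to show that $d(E)=2$ for each noncyclic subgroup $E$ of a pants subgroup $P=\pi_1R=\langle x,y\rangle$.

*First we show that $d(P)=2$.* Use coefficients in $\mathcal D$. The space $H_1(R)$ has dimension one, and a linear relation between $\delta x$ and $\delta y$ would make $H_1(R)\to H_1(X)$ zero. Suppose that this map is zero, and put $R'=\overline{\partial X-R}$.

Then $H_2(X,R)\to H_1(R)$ is onto. By Poincaré–Lefschetz duality, so is $H^1(X,R')\to H^1(R,\partial R)$. The curves of $\partial R$ are nontrivial in $\Pi$, hence acyclic, so $H^1(R,\partial R)\cong H^1(R)\ne0$. But the composite $H^1(X,R')\to H^1(R)$ factors through $H^1(X)\to H^1(R)$, which is dual to the zero map. This is a contradiction.

*Now let $a,b\in P$ be noncommuting.* We show that $\delta a$ and $\delta b$ are independent. This also follows from a general theorem of Jaikin-Zapirain [JZ], but here is a direct proof.

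The vectors $\delta a,\delta b$ are obtained from $\delta x,\delta y$ by the $2\times2$ matrix $J$ of Fox derivatives. If they are dependent, then by (D2), $J$ is a column times a row over $\mathbb CP$. So for every $\rho:P\to SL_2(\mathbb C)$, the $6\times6$ matrix $\operatorname{Ad}\rho(J)$ has rank at most 3.

This matrix is the derivative of the map $(\rho(x),\rho(y))\mapsto(\rho(a),\rho(b))$. The Zariski closure of the image is therefore irreducible of dimension at most 3. For a faithful Schottky representation $\rho_0$, the conjugacy orbit of $(\rho_0(a),\rho_0(b))$ has dimension 3, so it is dense in that closure. Hence $\operatorname{tr}\rho(a)$ is constant. But it equals 2 for the trivial representation and differs from 2 for $\rho_0$, a contradiction. ∎

*Proof of Theorem A.* Delete from $\Gamma$ the edges corresponding to annuli, and call the remaining components *blocks*. For a block $\beta$, let $p_\beta$ be its number of edges, and let $m_\beta$ be the number of its factors counted by $m$. Put
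$$\chi_\beta=p_\beta+\sum_{v\in\beta}\chi(T_v).$$
Then $\sum_\beta\chi_\beta=\chi(T)$.

On an annulus group, the weight (3) does not depend on $\lambda$, and the whole group has weight $0$. So we may choose $\lambda$ separately for each block. We now estimate the contribution of each block to the right side of Theorem 2.1.

- A link counted by $k$ is a block by itself, with $m_\beta=\chi_\beta=0$. Use Lemma 5.1. The contribution is $1$.
- On any other block with $m_\beta+\chi_\beta\le0$, use Lemma 5.2 with $\lambda=1$. The contribution is at least $-\chi_\beta$.
- On a block with $m_\beta+\chi_\beta>0$, take $\lambda=\frac12$. Use Lemma 5.1 on the factors counted by $m$, and Lemma 5.2 on the others. A counted factor has weight $1=-\chi(T_v)/2+\frac12$. So the contribution is at least $(m_\beta-\chi_\beta)/2$.

Lemma 5.1 does apply in the last case. Indeed, a non-trivalent factor with $\chi=-1$ has a single vertex, of degree 4. It is therefore a block by itself, with $m_\beta+\chi_\beta\le0$.

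Apply Theorem 2.1 and add $\chi(T)$ to both sides. This gives
$$\tau(T)\ \ge\ k+\sum_\beta\max\Big\{0,\frac{m_\beta+\chi_\beta}2\Big\}\ \ge\ k+\max\Big\{0,\frac{m+\chi(T)}2\Big\}.\qquad∎$$

## 6. Proof of Theorem B

Call a subgroup *meridional* if it is a nontrivial subgroup of a meridian subgroup.

**Lemma 6.1.** *The following hold in the group of any prime trivalent pair.*

(i) *If a meridian subgroup $C$ meets a meridian subgroup $C'$ nontrivially, then $C=C'$. If $C$ meets a pants subgroup $P$ nontrivially, then $C$ is a boundary subgroup of $P$.*

(ii) *The normalizer of a meridian subgroup is abelian.*

(iii) *Let $E\ne1$ be a non-meridional subgroup of a pants subgroup $P$. Then $P$ is the only pants subgroup containing $E$, and $gEg^{-1}\le P$ implies $g\in P$.*

*Proof.* First work inside $\pi_1S$, for a single component $S$ of $F$. The statements are clear for a torus. Otherwise give $S$ a hyperbolic metric in which the meridians are geodesic. An element preserving a lift of the vertex pants has its axis in that lift. The only lifts of meridians lying in it are its boundary lines. Two distinct lifts of the pants share at most a boundary line. The three statements follow in $\pi_1S$. This also covers the trivial $\theta$-curve.

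*Non-elementary pairs.* By Corollary 4.4(a), the conjugating elements in (ii) and (iii) preserve the relevant sheet.

Suppose that two meridian or pants subgroups, coming from different sheets, meet nontrivially. By Proposition 4.3 the sheets are joined by a strip. Its stabilizer $C_0$ is a maximal cyclic boundary subgroup of both sheet stabilizers. The intersection of our two subgroups is cyclic by Corollary 4.4(b), and it meets $C_0$ nontrivially, so it lies in $C_0$. If either subgroup is a meridian subgroup, it equals $C_0$. So all the statements reduce to the case of one sheet.

*Hopf graphs.* Here $X=S\times I$. The loop meridians project to curves $\mu,\mu'\subset S$. By primality they are not isotopic, so they fill $S$. A lift of $S-\mu$ contains no lift of $\mu'$, and conversely. A lift of $S-\mu$ and a lift of $S-\mu'$ share at most one complete geodesic, which covers $\partial S$. So the argument with axes applies again.

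*Elementary links.* There are no pants subgroups. If the group is $\mathbb Z$, there is only one meridian subgroup. If it is $\mathbb Z^2$, the meridians are primitive, and the claims are clear.

For a Klein knot, the group is $\langle u,z\mid uzu^{-1}=z^{-1}\rangle$, and the meridian is $u^{2i}z^j$. The two fibre slopes $u^2$ and $z$ bound essential annuli, so primality gives $ij\ne0$. The two meridian subgroups $\langle u^{2i}z^{\pm j}\rangle$ meet trivially, and each has normalizer $\langle u^2,z\rangle\cong\mathbb Z^2$. ∎

*Proof of Theorem B.* On each factor group, define $w$ by the first line that applies:
$$w(B)=\begin{cases}-1&\text{if }B=1,\\ -\frac13&\text{if }B\text{ is meridional},\\ 0&\text{if }B\text{ is abelian or lies in a pants subgroup},\\ \frac13&\text{otherwise.}\end{cases}$$
By (i), the restriction of $w$ to an edge group depends only on the annulus or pair of pants. Its closed subgroups are the trivial group, the boundary subgroups and the whole edge group. So (W0) and (W1) hold. We check (W2) and (W3) for each type of special $E$.

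*Suppose $E=1$.* Both axioms hold because nontrivial groups have weight in $[-\frac13,\frac13]$ and cyclic groups have weight at most $0$.

*Suppose $E\ne1$ lies in a meridian subgroup $C$.* In (W2), the right side is at least $\frac13$ unless one of the groups, say $B$, is meridional. Then $B\le C$ by (i), and it suffices to show that $w\langle C,B'\rangle\le w(B')$.

If $B'$ lies in a meridian or pants subgroup, this follows from (i). If $B'$ is abelian, it normalizes $C$ by (i), so $\langle C,B'\rangle$ is abelian by (ii). In the remaining case $w(B')=\frac13$.

In (W3), only meridional $B$ needs checking. Then $B\le C$ and $g$ normalizes $C$, so $\langle B,g\rangle$ is abelian.

*Suppose $E\ne1$ is a non-meridional subgroup of a pants subgroup $P$.* By (iii), every subgroup of weight $0$ containing $E$ lies in $P$. So does every $g$ with $gEg^{-1}\le P$. Both axioms follow.

The $n$ counted factor groups have weight $\frac13$. Indeed, as in Lemma 4.1, a pants subgroup is the whole group only for the trivial $\theta$-curve. The other factor groups have weight $0$, since only the unknot in $S^3$ has its group generated by a meridian. Annulus groups have weight $-\frac13$, and pants groups have weight $0$. Theorem 2.1 now gives
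$$\operatorname{rank}\pi_1X-1\ge \frac{n+p}{3}.$$

Finally, let $T$ be a $\theta$-curve or handcuff graph. Every block containing a factor with a vertex has $\chi_\beta\le-1$. So there is exactly one such block, and all its factors have genus two. The other blocks are single knots. Thus $p=k+q+l$ and $n=m+h+k+q$, which gives (2). ∎

## 7. Proof of Theorem C

### Part 1

Call a properly embedded forest in a ball *trivial* if it lies in a properly embedded disc. Suppose two balls with trivial forests are glued along boundary discs, each containing exactly one endpoint. The result is again a ball with a trivial forest. A *bridge sphere* cuts $(S^3,T)$ into two balls with trivial forests.

Let $\Theta$ be a trefoil in 2-bridge position, together with the standard tunnel joining its two lower arcs. It has a four-punctured bridge sphere, with two arcs above and an H-shaped tree below. Its exterior is a handlebody. It contains a trefoil, so it is nontrivial. It is prime, because (1) gives $t>0$ for every composite $\theta$-curve in $S^3$.

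**Move.** *Suppose that a trivalent vertex $u$ of $T$ is adjacent, in its forest, to a puncture of a bridge sphere. Then a vertex sum of $T$ with $\Theta$ at $u$ has a bridge sphere with one more puncture, in which $u$ is replaced by a vertex on the opposite side.*

To see this, suppose that $u$ lies above the sphere. Remove from $(S^3,T)$ a ball neighbourhood of the segment joining $u$ to the puncture. Remove from $(S^3,\Theta)$ a ball neighbourhood of a triangle bounded by the two legs at one vertex and an arc of the bridge sphere.

Each removed ball is a standard neighbourhood of a vertex. Its boundary has two punctures above the bridge sphere and one below. Glue the two complements, matching hemispheres. The number of punctures on the bridge sphere changes by $-1+2=1$.

Below the new sphere, two trivial forests have been glued along a once-punctured disc.

Above it, removing $u$ has split one tree of $T$ into two. The ball containing them can be cut into two balls with trivial forests, by a disc that misses the forest and meets the gluing disc in one arc separating the two punctures. So the upper forest is obtained from the two trivial arcs of $\Theta$ by two gluings along once-punctured discs. Both forests are therefore trivial, which proves the claim.

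Simply isotoping $u$ across the sphere has the same effect on vertices and punctures, without adding a factor. Call this an *idle move*.

Start with the planar graph obtained by doubling, along its leaves, a trivalent tree with $s$ internal vertices. It has $\chi=-s$. It has a bridge sphere with $s+2$ punctures and $s$ vertices on each side.

Put $j=\max\{0,\lceil(m-s)/2\rceil\}$. Move all $s$ lower vertices up, and then move a vertex down and up again $j$ times. This is possible because a forest with an internal vertex has one adjacent to a leaf. Among these $s+2j\ge m$ moves, let exactly $m$ use $\Theta$, and let the rest be idle. Finally, tie in $k$ trefoils, each of which adds two punctures.

The resulting graph is connected and has no separating edge, so the pair is irreducible. Its lower forest consists of $s+1+j+k$ arcs. Since $\chi=-s$, its upper forest has $1+j+k$ components.

Join these components by $j+k$ tunnels lying in their spanning disc. The exterior of the enlarged graph is homeomorphic to the exterior of the lower arcs in their ball, which is a handlebody. So $t\le j+k$. Theorem A gives $\tau\ge j+k$. ∎

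### Parts 2 and 3

We use a device like the one in the graph manifold examples of Schultens and Weidmann [SW].

Suppose that a subgroup $B$ contains an element $x$ and a meridian $y=bxb^{-1}$, where $b$ need not lie in $B$. Tie a trefoil into the edge with meridian $y$. Its group is $K=\langle y,aya^{-1}\rangle$ for some $a\in K$. Then $\langle B,ab\rangle$ contains
$$(ab)x(ab)^{-1}=aya^{-1}.$$
Hence it contains $K$, then $a$, and then $b$. So one new generator produces both $K$ and $b$.

This gives three operations on trivalent genus two graphs.

1. *Add the core of a lens space and a trefoil along one edge.* Take $x=y$, and let $b$ generate the group of the core's exterior. The rank rises by at most 1.

2. *Take a vertex sum with the Hopf graph in $S^3$, and add a trefoil.* Choose the gluing so that the graph stays connected. The Hopf graph group is generated by the pants subgroup and an element $b$ conjugating one boundary meridian $x$ to another, $y$. Tie the trefoil at $y$. The rank rises by at most 1.

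3. *Add a Klein knot and two trefoils along one edge.* In the notation of Lemma 6.1, take the meridian $y=u^2z$. First use $b=z$ and $x=y$. The subgroup obtained contains $u^{-1}yu=yz^{-2}$. Next use $b=u$ and $x=u^{-1}yu$. The rank rises by at most 2.

The added elementary factors are prime. For the core, incompressible annuli in a solid torus are boundary-parallel. For the Klein knot, $y$ is not a fibre slope. Neither exterior contains an incompressible pair of pants. For the Hopf graph, a sphere with at most three punctures misses one loop. The corresponding incompressible surface in $S\times I$ then has its boundary in one end, so it is boundary-parallel.

All the sums are irreducible, since they are formed by gluing along incompressible surfaces. The ambient manifolds have finite first homology, so every sphere in them separates.

Start with $\Theta$, whose group has rank 2. Apply the three operations $l$, $h$ and $q$ times, respectively. Then $m=1$, $k=l+h+2q$ and $\tau\le k$. Theorem A gives $\tau=k$. The right side of (2) equals $k-\frac23$. This proves Part 2.

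If $h=l=0$, the graph is a $\theta$-curve with $\tau=2q$. In (1) it has $m=1$ and $k'=3q$, so $t\ge3q$. This proves Part 3. ∎
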